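\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\kk}{\mathbf k}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\title[Nodal intersections with interior analytic curves]{Nodal intersections of planar eigenfunctions with interior analytic curves: linear bounds and arbitrarily fast growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n(\lambda,H)$ be the number of zeros, on an interior analytic curve $H$, of a Neumann or Dirichlet eigenfunction with eigenvalue $\lambda^2$ of a planar domain $\Omega$. The bound $n(\lambda,H)=O(\lambda)$ is known under a ``goodness'' hypothesis. We show that without this hypothesis there is no bound at all. There are strictly convex analytic domains $\Omega$ and closed strictly convex analytic curves $H$ for which $n(\lambda,H)$ is always finite, but exceeds any prescribed function of $\lambda$ along a sequence. For quantum ergodic sequences, in contrast, we prove $n(\lambda,H)\le(|H|/\pi+o(1))\lambda$ in every domain and for every analytic curve that is not a line segment. In this case we also find the limit distribution of the complex zeros.
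\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded domain, and let $\varphi_\lambda$ be a real, $L^2$-normalized solution of
\[
-\Delta\varphi_\lambda=\lambda^2\varphi_\lambda\ \text{ in }\Omega,\qquad
\partial_\nu\varphi_\lambda=0\ \text{ or }\ \varphi_\lambda=0\ \text{ on }\partial\Omega .
\]
By an \emph{interior analytic curve} we mean the image $H$ of a real analytic embedding $q:I\to\Omega$, where $I$ is a circle or a compact interval. We write $|H|$ for its length, and study
\[
n(\lambda,H)=\#\{x\in H:\varphi_\lambda(x)=0\}.
\]
The curve is called \emph{good} for a sequence of eigenfunctions if $\|\varphi_\lambda\|_{L^2(H)}\ge e^{-C\lambda}$ along the sequence. Toth and Zelditch \cite{TZ1} proved that good curves satisfy
\begin{equation}\label{linear}
n(\lambda,H)=O(\lambda).
\end{equation}
El-Hajj and Toth \cite[Theorem 1.1]{ET} derived \eqref{linear} from a complexified form of goodness. They verified this condition for quantum ergodic (QE) sequences when $\Omega$ is convex and piecewise analytic and $H$ has strictly positive curvature \cite[Theorem 1.2]{ET}.

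Goodness is also known for curved arcs on the flat torus \cite{BR} and for closed horocycles on hyperbolic surfaces \cite{Ju}. On closed surfaces it holds along subsequences of density close to one, under asymmetry and geometric control assumptions \cite{TZ2}. Canzani and Toth \cite{CT} treat curves in lacunary regions close to the support of a defect measure. In the opposite direction, infinitely many eigenfunctions can vanish identically on a curve. A diameter of the disc is an example, and Wu and Xiao \cite{WX} found non-geodesic examples on Liouville tori. To our knowledge, in all previous planar examples the failure of goodness comes from identical vanishing. The natural unconditional form of \eqref{linear} would therefore be:
\begin{equation}\label{dich}
\text{either}\quad \varphi_\lambda|_H\equiv0\quad\text{or}\quad n(\lambda,H)\le C_{\Omega,H}\,\lambda .
\end{equation}
Indeed, Toth and Zelditch ask in \cite[\S2.3 of the arXiv version]{TZ1} whether, for closed $H$, the estimate $\|\partial_\nu\varphi_\lambda\|_{L^2(H)}\le e^{C\lambda}\|\varphi_\lambda\|_{L^2(H)}$ holds whenever $\varphi_\lambda|_H\not\equiv0$. They show that this estimate implies goodness.

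We have three aims:
\begin{itemize}
\item[(i)] to disprove \eqref{dich} within the geometric class considered in \cite{ET};
\item[(ii)] to prove \eqref{linear} for QE sequences with an explicit constant, for all domains and all curves other than segments;
\item[(iii)] to find the exact growth rate and the zero distribution of the complexified restrictions in (ii).
\end{itemize}

\begin{theo}\label{thm1}
Let $F:[0,\infty)\to[0,\infty)$ be any increasing function. There are a bounded convex domain $\Omega$ and a closed curve $H\subset\Omega$, with $\partial\Omega$ and $H$ real analytic and of strictly positive curvature, such that the following hold for both the Neumann and the Dirichlet problem.
\begin{itemize}
\item[(a)] No eigenfunction vanishes identically on $H$. Thus $n(\lambda,H)$ is always finite.
\item[(b)] There is a sequence of eigenfunctions with $\lambda\to\infty$ and $n(\lambda,H)\ge F(\lambda)$.
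\end{itemize}
The two curves can be taken arbitrarily close to concentric circles.
\end{theo}

By Lemma \ref{upper} and Jensen's formula, the eigenfunctions in (b) satisfy
$0<\sup_H|\varphi_\lambda|\le e^{C\lambda-cF(\lambda)}$. So the question of Toth and Zelditch has a negative answer. The proof shows that (a) and (b) are Baire generic among reflection symmetric pairs of nearly circular curves, analytic in a fixed strip, with $H$ small.

We turn to upper bounds. Call a sequence of eigenfunctions \emph{full} if, for every nonzero $\chi\in C_0^\infty(\Omega)$ and every nonempty open cone $\Gamma\subset\R^2\setminus\{0\}$, there is a $K$ such that
\begin{equation}\label{full}
\|\widehat{\chi\varphi_\lambda}\|_{L^2(\Gamma)}\ge\lambda^{-K}\quad\text{for all large $\lambda$ in the sequence.}
\end{equation}
A sequence is QE if its semiclassical measure over the interior is normalized Liouville measure $\mu_L$. Such a sequence is full, because
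$\|b(D/\lambda)\chi\varphi_\lambda\|^2\to\int_{S^*\Omega}|\chi|^2|b|^2d\mu_L$ for $b\in C_0^\infty(\Gamma)$.

\begin{theo}\label{thm2}
Let $\Omega$ be any bounded domain, and let $H$ be an interior analytic curve that is not a line segment. Along every full sequence, and in particular along every QE sequence,
\[
\limsup_{\lambda\to\infty}\frac{n(\lambda,H)}{\lambda}\le\frac{|H|}{\pi}.
\]
\end{theo}

For ergodic billiards this applies to a subsequence of density one \cite{ZZ}. Segments must be excluded, since the stadium has QE sequences of odd eigenfunctions, which vanish on an axis. By Theorem \ref{thm1}, the hypothesis on the sequence cannot be dropped either.

Theorem \ref{thm2} follows from a statement in the complex domain. Let $W$ be a sufficiently thin connected complex neighbourhood of $I$. Continue $q$ and $\varphi_\lambda\circ q$ holomorphically to $W$, and put $S(t)=|\Im q(t)|$.

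\begin{theo}\label{thm3}
Under the assumptions of Theorem \ref{thm2},
\[
\lambda^{-1}\log|\varphi_\lambda\circ q|\to S\quad\text{in }L^1_{\rm loc}(W).
\]
Moreover, counting zeros with multiplicity, we have weakly on $W$
\begin{equation}\label{zeros}
\frac1\lambda\sum_{\varphi_\lambda(q(t))=0}\delta_t\ \longrightarrow\
\frac{|q'|}{\pi}\,dt\Big|_{\Im t=0}+\frac{|\det(q',\Im q)|^2}{2\pi|\Im q|^3}\,d\Re t\,d\Im t .
\end{equation}
\end{theo}

This sharpens the exponential rates in \cite[Theorem 1.3]{ET}. It also gives the distribution of zeros in the whole tube, which is left open in \cite[\S1.5]{ET}. We do not claim that the real zeros alone attain the constant $|H|/\pi$. The same proof shows that the behaviour in Theorem \ref{thm1} can never affect almost all eigenfunctions.

\begin{theo}\label{thm4}
Let $\Omega$ be a bounded Lipschitz domain, and let $H$ be an interior analytic curve that is not a line segment. Every real orthonormal basis of Neumann or Dirichlet eigenfunctions has a subsequence of positive lower density that satisfies \eqref{linear}.
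\end{theo}

\subsection{Outline of the proof of Theorem \ref{thm1}}
A whispering gallery mode of the disc vanishes to order about $\lambda$ at the centre. Add to it an exponentially small multiple of a whispering gallery mode, of the same frequency, belonging to a small curve $H$ around the centre. Each mode is negligible on the other's curve. After moving both curves slightly, we obtain an exact eigenfunction of the outer domain that vanishes on the inner curve. A tiny, rapid oscillation of $H$ then creates as many sign changes as we like.

We need to repeat this infinitely often and obtain analytic curves in the limit. So the construction must start from an arbitrary pair of nearly circular curves, and it must not shrink their strip of analyticity. This is the main difficulty. It is resolved by Proposition \ref{waves}, which provides whispering gallery waves that are accurate on the entire strip and still vanish to order $\lambda/2$ at the origin.

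The formal whispering gallery expansion is classical \cite{KR,BB}. We combine it with H\"ormander's $\bar\partial$-estimate. Obtaining fast growth by perturbing a dense set of degenerate configurations is a familiar scheme in dynamics; see \cite{Ka}.

\subsection{Outline of the proofs of Theorems \ref{thm2} and \ref{thm3}}
El-Hajj and Toth observed that the complexified restriction to a curved $H$ acts as an FBI transform, which detects rays nearly tangent to $H$. We use a local form of their observation. The function $|\varphi_\lambda(z)|e^{-\lambda|\Im z|}$ varies slowly along complexified straight lines, and the complexification of $H$ is transversal to these lines at most points. Smallness on the complex curve therefore spreads to an open subset of $\C^2$, which contradicts \eqref{full}. The passage from growth to zeros by compactness of subharmonic functions follows Zelditch \cite{Z1,Z2}.

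\section{Analytic continuation of eigenfunctions}

In this section $u=u_\lambda$ runs through a sequence of solutions of $(\Delta+\lambda^2)u=0$ in $\Omega$ with $\|u\|_{L^2}\le1$ and $\lambda\to\infty$. No boundary condition is used. Throughout the paper, the dot product on $\C^2$ is bilinear. Put
\[
\Omega^\C=\{x+iy: x\in\Omega,\ |y|<\dist(x,\partial\Omega)\},\qquad g(z)=|u(z)|e^{-\lambda|\Im z|}.
\]

\begin{lem}\label{upper}
The function $u$ extends holomorphically to $\Omega^\C$, and $g\le C\lambda^{1/2}$ on compact subsets.
\end{lem}

\begin{proof}
Let $\chi\in C_0^\infty(\Omega)$ equal $1$ on a large compact set. On that set,
\[
u(x)=-\frac i4\int H_0^{(1)}(\lambda|x-x'|)\,([\Delta,\chi]u)(x')\,dx',
\]
and $\|[\Delta,\chi]u\|_{L^2}\le C\lambda$. For $|y|<|x-x'|$, the distance continues to the principal square root $\varrho$ of $(x-x'+iy)\cdot(x-x'+iy)$. We have $\Re\varrho^2=|x-x'|^2-|y|^2>0$ and
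$2(\Im\varrho)^2=|\varrho^2|-\Re\varrho^2\le2|y|^2$.
Now use $|H_0^{(1)}(\zeta)|\le C|\zeta|^{-1/2}e^{|\Im\zeta|}$ for $|\arg\zeta|\le\pi/4$.
\end{proof}

For $\Im z\ne0$ write $e(z)=\Im z/|\Im z|$.

\begin{lem}\label{leaf}
For $z$ in a compact subset of $\Omega^\C\setminus\R^2$ and $\lambda$ large,
\[
|(e(z)\cdot\partial_z+i\lambda)u(z)|\,e^{-\lambda|\Im z|}\le C\sup_{|z'-z|\le2\lambda^{-1/2}}g(z').
\]
\end{lem}

\begin{proof}
Let $e=e(z)$ and $f(\zeta,w)=u(z+\zeta e+we^\perp)e^{i\lambda\zeta-\lambda|\Im z|}$. For $|\zeta|,|w|\le\lambda^{-1/2}$ we have
\[
|\Im(z+\zeta e+we^\perp)|=|\Im z|+\Im\zeta+O(\lambda^{-1}),
\]
so $|f|\le C\sup g$ there. The Helmholtz equation reads $2i\lambda f_\zeta=f_{\zeta\zeta}+f_{ww}$. Cauchy's estimates for the right side give the required bound for $f_\zeta(0,0)$.
\end{proof}

\begin{prop}\label{detect}
Let $q$ be a holomorphic map into $\Omega^\C$ from a disc $\mathcal D$ centred at $t_0$, and write $q(t_0)=x_0+iy_0$. Assume that $\det(q'(t_0),y_0)\ne0$. Then there are a neighbourhood $U$ of $x_0$ and an open cone $\Gamma\ni-y_0$, independent of the sequence, with the following property. If $\sup_{\mathcal D}g\circ q\le e^{-\sqrt\lambda}$ along the sequence, then
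\[
\|\widehat{\chi u}\|_{L^2(\Gamma)}=O(\lambda^{-\infty})\quad\text{for all }\chi\in C_0^\infty(U).
\]
\end{prop}

\begin{proof}
By the assumption, $\Xi(t,\zeta)=q(t)+\zeta e(q(t))$ is a local diffeomorphism of $\C^2$ at $(t_0,0)$. Let $M(r)$ be the supremum of $g\circ\Xi$ over $|t-t_0|\le r$, $|\zeta|\le r$. For small $\zeta$ we have $e(\Xi(t,\zeta))=e(q(t))$ and
\[
g(\Xi(t,\zeta))=|u(\Xi(t,\zeta))e^{i\lambda\zeta}|\,e^{-\lambda|\Im q(t)|}.
\]
Integrating Lemma \ref{leaf} from $0$ to $\zeta$ gives
\[
M(r)\le e^{-\sqrt\lambda}+Cr\,M(r+C\lambda^{-1/2}),\qquad r\le r_1.
\]
Decrease $r_1$ so that $Cr_1\le1/2$. Iterate about $r_1\sqrt\lambda/(2C)$ times, starting from $r_1/2$, and apply Lemma \ref{upper} at the last step. This gives $g\le e^{-c\sqrt\lambda}$ on a fixed neighbourhood of $x_0+iy_0$.

Fix a small $\delta>0$. For $|x-x_0|\le\delta$ and unit vectors $e$ within $\delta$ of $y_0/|y_0|$, consider $f(\zeta)=u(x+\zeta e)e^{i\lambda\zeta}$ on the rectangle
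\[
\zeta=\sigma+i\tau,\qquad|\sigma|\le2\delta,\quad0\le\tau\le|y_0|.
\]
There $|f|=g(x+\zeta e)\le C\lambda^{1/2}$, and $|f|\le e^{-c\sqrt\lambda}$ on the top side. Comparing $\log|f|$ with the harmonic function $\cos(\pi\sigma/4\delta)\sinh(\pi\tau/4\delta)$, we get
\[
|f(\sigma+i\tau)|\le C\lambda^{1/2}e^{-c\sqrt\lambda\,\tau},\qquad|\sigma|\le\delta.
\]
For $\eta\in C_0^\infty(-\delta,\delta)$, apply Stokes' theorem to $f\sum_{j\le K}\eta^{(j)}(\sigma)(i\tau)^j/j!$. The $\bar\partial$-derivative of the sum is $O(\tau^K\|\eta\|_{C^{K+1}})$, so
\[
\Big|\int\eta(\sigma)f(\sigma)\,d\sigma\Big|\le C_K\|\eta\|_{C^{K+1}}\lambda^{-K/2}.
\]
Let $U=B(x_0,\delta)$. Take $x=x_0+we^\perp$ and $\eta(\sigma)=\chi(x+\sigma e)e^{ik\sigma}$ with $|k|\le\lambda^{1/4}$, and integrate in $w$. We obtain $\widehat{\chi u}(-(\lambda+k)e)=O(\lambda^{-\infty})$, uniformly in $k$ and $e$.

It remains to treat the frequencies with $\big||\xi|-\lambda\big|\ge\lambda^{1/4}$. We have $(\Delta+\lambda^2)^K(\chi u)=(\operatorname{ad}_\Delta^K\chi)u$. The operator on the right has order $K$, so this function is $O(\lambda^K)$ in $L^2$. Hence the $L^2$ norm of $\widehat{\chi u}$ over these frequencies is $O(\lambda^{-K/4})$ for every $K$.
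\end{proof}

\section{Proofs of Theorems \ref{thm2}, \ref{thm3} and \ref{thm4}}

We use the following compactness theorem \cite[Theorem 4.1.9]{Ho1}. A sequence of subharmonic functions $w_j$ on a connected open set, locally uniformly bounded above, either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function $w$. Along such a subsequence, $\limsup\sup_E(w_j-f)\le\sup_E(w-f)$ for every compact $E$ and continuous $f$.

\subsection{Proofs of Theorems \ref{thm3} and \ref{thm2}}
For real $\sigma$ and small real $\tau$,
\[
\det(q',\Im q)(\sigma+i\tau)=i\tau^2\det(q''(\sigma),q'(\sigma))+O(\tau^3).
\]
Since $H$ is not a segment, this real analytic function is nonzero on a dense open subset of $W$.

The functions $w_\lambda=\lambda^{-1}\log|\varphi_\lambda\circ q|$ are subharmonic or identically $-\infty$. By Lemma \ref{upper}, $w_\lambda\le S+o(1)$ locally uniformly. Suppose that they do not converge to $S$. Then a subsequence tends either to $-\infty$ or to a subharmonic $w\le S$ for which the open set $\{w<S\}$ is nonempty. In both cases $w_\lambda\le S-c$ on some disc along the subsequence. We may centre the disc at a point where $\det(q',\Im q)\ne0$. Proposition \ref{detect} now contradicts \eqref{full}.

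Thus $w_\lambda\to S$, and the left side of \eqref{zeros}, which equals $\Delta w_\lambda/2\pi$, tends to $\Delta S/2\pi$. The function $S/|\Im t|$ is smooth and equals $|q'|$ on the real axis. This gives the first term in \eqref{zeros}. Off the real axis, $\Im q$ is harmonic, its partial derivatives are $\Im q'$ and $\Re q'$, and the Hessian of $|y|$ is $y^\perp\otimes y^\perp/|y|^3$. This gives the second term and proves Theorem \ref{thm3}.

The limit measure gives the compact set $I$ the mass $|H|/\pi$. Theorem \ref{thm2} follows. \qed

\subsection{Proof of Theorem \ref{thm4}}
Fix a disc $\mathcal D\Subset W$ to which Proposition \ref{detect} applies, and a real nonzero $\chi\in C_0^\infty(U)$. Put $a_j=\|\widehat{\chi\varphi_{\lambda_j}}\|_{L^2(\Gamma)}$ and $\mathcal S=\{j:\lambda_ja_j\ge1\}$. By the proposition, no subsequence of $(w_{\lambda_j})_{j\in\mathcal S}$ tends to $-\infty$. Apart from finitely many terms, this sequence is therefore precompact in $L^1_{\rm loc}$. Hence \eqref{linear} holds along $\mathcal S$.

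Expanding $\chi e^{ix\cdot\xi}$ in the basis gives
\[
\sum_j|\widehat{\chi\varphi_{\lambda_j}}(\xi)|^2=\|\chi\|^2,\qquad
\sum_j\lambda_j^2|\widehat{\chi\varphi_{\lambda_j}}(\xi)|^2=|\xi|^2\|\chi\|^2+\|\nabla\chi\|^2 .
\]
If $|\xi|\le\lambda/2$ and $\lambda$ is large, the terms with $\lambda_j\le\lambda$ thus make up at least half of the first sum. Integration over these $\xi\in\Gamma$ gives $\sum_{\lambda_j\le\lambda}a_j^2\ge c\lambda^2$. The $a_j$ are bounded and tend to zero outside $\mathcal S$. By Weyl's law the sum has $O(\lambda^2)$ terms. So $\mathcal S$ has positive lower density. \qed

\section{Eigenfunctions that vanish on a closed interior curve}

\subsection{The class of curves}\label{class}
Let $\Sigma_\rho=\{s\in\C/2\pi\Z:|\Im s|\le\rho\}$, $\gamma_0(s)=(\cos s,\sin s)$ and $R(x_1,x_2)=(x_1,-x_2)$. Let $\mathcal C_\eps$ be the set of $\C^2$-valued maps $\gamma$, holomorphic near $\Sigma_1$ and real on the real axis, such that
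\[
\gamma'\cdot\gamma'=1,\qquad\gamma(-s)=R\gamma(s),\qquad\|\gamma-\gamma_0\|_{C^5(\Sigma_1)}<\eps .
\]
From now on $\eps$ is smaller than a suitable absolute constant. \emph{Constants that multiply $\eps$ are absolute.} Other constants may depend on the curves and strips that have been fixed.

Write $T=\gamma'=(-\sin\vartheta,\cos\vartheta)$ with $\vartheta(0)=0$, and put $\nu=(\cos\vartheta,\sin\vartheta)$ and $\kappa=\vartheta'$. Then $T'=-\kappa\nu$, $\nu'=\kappa T$ and $\kappa=1+O(\eps)$. In particular $\gamma$ bounds a strictly convex domain $\Omega_\gamma$. A function on $\Omega_\gamma$ is \emph{even} if it is invariant under $R$.

We shall perturb $\gamma$ to $\gamma+V\nu$, where $V$ is even and real on the real axis. Suppose that $V\to0$ uniformly on some $\Sigma_\rho$ with $\rho>1$. Dilate the new curve to length $2\pi$ and parametrize it by arclength from $s=0$. The dilation factor tends to $1$, and the change of parameter tends to the identity on every smaller strip. So the resulting curves eventually lie in $\mathcal C_\eps$ and tend to $\gamma$ in $C^5(\Sigma_1)$. We call this operation \emph{normalization}.

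\begin{prop}\label{dense}
Let $r_0=e^{-120}/4$. Let $\gamma,\tilde\gamma\in\mathcal C_\eps$ and $0<r<r_0$, and fix either boundary condition. There are $\gamma_j,\tilde\gamma_j\in\mathcal C_\eps$ converging to $\gamma,\tilde\gamma$ in $C^5(\Sigma_1)$, numbers $r_j\to r$, and real even eigenfunctions of $\Omega_{\gamma_j}$ that vanish on $r_j\tilde\gamma_j$ and whose frequencies tend to infinity.
\end{prop}

\subsection{Whispering gallery waves}
Given $\gamma\in\mathcal C_\eps$, fix $1<\rho<\rho_1<\rho_2<3/2$ such that $\gamma$ is holomorphic near $\Sigma_{\rho_2}$ and $\|\gamma-\gamma_0\|_{C^5(\Sigma_{\rho_2})}<\eps$. Let $\mathcal A$ be the Banach algebra of Fourier series $f=\sum f_ne^{ins}$ with norm
\[
\|f\|=\sum|f_n|e^{\rho|n|}.
\]
Let $\mathcal A_\R$ be the real subalgebra where all $f_n$ are real, that is, where $f(-\bar s)=\overline{f(s)}$. Estimating Fourier coefficients on the edges of the strips gives
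\begin{equation}\label{wiener}
\|f\|\le C\sup_{\Sigma_{\rho_1}}|f|\quad\text{for holomorphic }f,\qquad\|\kappa-1\|\le C\eps .
\end{equation}

Put $\ell=0$ for the Dirichlet problem and $\ell=1$ for the Neumann problem. Let $-a<0$ be the largest zero of $\Ai^{(\ell)}$, where $\Ai$ is the Airy function. We regard the traces $v(\gamma(s))$ and $\partial_\nu v=\nu(s)\cdot\nabla v(\gamma(s))$ as functions of the complex variable $s$.

\begin{prop}\label{waves}
For every large integer $m$ there are a real number $\lambda=m+O(m^{1/3})$, a function $\psi$ holomorphic near $\{|\Im s|\le\rho_1\}$, and entire solutions $v_0,\dots,v_{2m}$ of $(\Delta+\lambda^2)v=0$ on $\C^2$, with the following properties. The estimates are uniform in $n$ and in $s\in\Sigma_{\rho_1}$ as $m\to\infty$.
\begin{itemize}
\item[(i)] The function $\psi(s)-ms$ is periodic, $\psi(0)=0$, and
\[
\psi'=\lambda-2^{-1/3}a\kappa^{2/3}\lambda^{1/3}+O(1).
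\]
Moreover $\psi(-\bar s)=-\overline{\psi(s)}$ and $v_n(R\bar x)=\overline{v_n(x)}$.
\item[(ii)] Each $v_n$ vanishes to order at least $\lambda/2$ at $0$, and $|v_n(x)|\le e^{7\lambda(1+|x|)}$ on $\C^2$.
\item[(iii)] $|v_n(\gamma(s)+y)|\le\lambda\,|e^{i\psi(s)+ins}|$ for $y\in\C^2$ with $|y|\le1/\lambda$.
\item[(iv)] $\partial_\nu^\ell v_0=O(\lambda^{-10})e^{i\psi}$. The other trace of $v_0$ is
\[
\partial_\nu v_0=e^{i\psi}(\kappa^{2/3}+o(1))\ \ (\ell=0),\qquad
v_0=-\lambda^{-1}e^{i\psi}(\kappa^{1/3}+o(1))\ \ (\ell=1).
\]
\item[(v)] $\|e^{-i\psi-ins}\partial_\nu^\ell v_n-1\|\le C\eps+o(1)$ for $1\le n\le2m$.
\end{itemize}
\end{prop}

We postpone the proof to Section \ref{wavesproof}, and first deduce Proposition \ref{dense} and Theorem \ref{thm1}.

\subsection{The boundary equation on one curve}\label{one}
The boundary condition on $\gamma+V\nu$ is $\mathcal B_Vv=0$, where
\[
\mathcal B_Vv=
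\begin{cases}
v(\gamma+V\nu),&\ell=0,\\
\big((1+\kappa V)\nu-V'T\big)\cdot\nabla v(\gamma+V\nu),&\ell=1.
\end{cases}
\]
Put $\mu=2^{2/3}a\lambda^{1/3}$. Let $\tau_n=1$ if $\ell=0$, and $\tau_n=\mu-n$ if $\ell=1$. Our unknown is $\xi=(V,c)$, where $V=\sum V_ne^{ins}$ with $V_n=V_{-n}$, and $c=(c_n)_{n\ge1}$. We use the norm
\[
\|\xi\|=\sum_{n\in\Z}\tau_{-|n|}|V_n|e^{\rho|n|}+\sum_{n\ge1}|c_n|e^{\rho n}.
\]
The first sum is $\|V\|$ if $\ell=0$, and $\|V'\|+\mu\|V\|$ if $\ell=1$. Call $\xi$ \emph{real} if all $V_n$ and $c_n$ are real. Define
\[
v_c=v_0+\sum_{n=1}^{2m}c_nv_n,\qquad
E_c=\sum_{n>2m}c_n\big(e^{-ins}-e^{i\psi(-s)-i\psi(s)+ins}\big),
\]
\[
\mathcal F(\xi)=e^{-i\psi}\mathcal B_Vv_c+E_c .
\]
For real $s$, (i) gives $e^{i\psi(-s)}=\overline{e^{i\psi(s)}}$. Therefore
\begin{equation}\label{null}
\Re\big(e^{i\psi}E_c\big)=0\quad\text{on the real axis, when $\xi$ is real.}
\end{equation}
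So the term $E_c$ will disappear when we take the real part of the solution.

\begin{lem}\label{lin}
The map $\mathcal F$ is holomorphic from $\{\|\xi\|<\lambda^{-2}\}$ to $\mathcal A$, is bounded there by $C\lambda^2$, and sends real $\xi$ to $\mathcal A_\R$. We have $\|\mathcal F(0)\|=O(\lambda^{-10})$. There is a linear isomorphism $\mathcal L$ onto $\mathcal A$, mapping the real $\xi$ onto $\mathcal A_\R$, such that
\[
\|\mathcal L^{-1}\|\le10,\qquad\|d\mathcal F(0)-\mathcal L\|\le C\eps+o(1).
\]
\end{lem}

\begin{proof}
Expand $e^{-i\psi-ins}v_n(\gamma(s)+y)$ in powers of $y$. By (iii) and \eqref{wiener}, the coefficient of $y^\beta$ has norm at most $C\lambda(2\lambda)^{|\beta|}$ in $\mathcal A$. Substitute $y=V\nu$, which has norm $O(\lambda^{-2})$, into this series and into its $y$-gradient. This proves holomorphy and the bound for the term $e^{-i\psi}\mathcal B_Vv_c$. For $E_c$, note that $\psi(s)-ms=O(\lambda^{1/3})$ by (i), so that
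\begin{equation}\label{fold}
\|e^{i\psi(-s)-i\psi(s)+ins}\|\le e^{\rho(n-2m)+O(\lambda^{1/3})}=o(1)\,e^{\rho n},\qquad n>2m.
\end{equation}
The reality statement follows from the symmetries in (i), and the bound for $\mathcal F(0)$ from (iv).

If $\ell=0$, the derivative of $\mathcal F$ at $0$ in the direction $V$ is $(\kappa^{2/3}+o(1))V$. If $\ell=1$, we use the identity $\Delta=\partial_\nu^2+\kappa\partial_\nu+\partial_s^2$ on the curve. The derivative is then
\begin{align*}
e^{-i\psi}\big(V\partial_\nu^2v_0+\kappa V\partial_\nu v_0-V'\partial_sv_0\big)
&=-e^{-i\psi}\big(V(\partial_s^2+\lambda^2)v_0+V'\partial_sv_0\big)\\
&=(\kappa+o(1))\,\mu V+(\kappa^{1/3}+o(1))\,iV'.
\end{align*}
Here we used (iv) and $\lambda^2-(\psi')^2=\lambda\mu\kappa^{2/3}+O(\lambda)$. By Cauchy's estimates, the errors are $o(1)$ in $\mathcal A$. In view of (v), \eqref{wiener} and \eqref{fold}, the estimate for $d\mathcal F(0)$ holds with
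\[
\mathcal L\xi=\sum_{n\in\Z}\tau_nV_ne^{ins}+\sum_{n=1}^{2m}c_ne^{ins}+\sum_{n>2m}c_ne^{-ins}.
\]
The unique solution of $\mathcal L\xi=f$ is given by $V_0=f_0/\tau_0$ and
\begin{align*}
V_n&=f_{-n}/\tau_{-n},& c_n&=f_n-\tau_nV_n&&(1\le n\le2m),\\
V_n&=f_n/\tau_n,& c_n&=f_{-n}-\tau_{-n}V_n&&(n>2m).
\end{align*}
Since $|\tau_n|\le\tau_{-n}$ for $n\ge0$ and $\tau_{-n}\le2|\tau_n|$ for $n>2m$, we get $\|\mathcal L^{-1}\|\le10$.
\end{proof}

\subsection{Proof of Proposition \ref{dense}}
Choose $\rho,\rho_1,\rho_2$ to suit both curves. Apply Proposition \ref{waves} to $\gamma$ with the given boundary condition and a large $m$. Apply it also to $\tilde\gamma$ with the Dirichlet condition and $\tilde m=\lfloor rm\rfloor$, and mark the corresponding objects with tildes. Then $r'=\tilde\lambda/\lambda\to r$, and
\[
u(x)=v_c(x)+e^{-40\lambda}\,\tilde v_{\tilde c}(x/r')
\]
solves $(\Delta+\lambda^2)u=0$. We look for a real solution $(\xi,\tilde\xi)$ of
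\begin{equation}\label{system}
\begin{split}
\mathcal F(\xi)+e^{-40\lambda}e^{-i\psi}\,\mathcal B_V\big[\tilde v_{\tilde c}(\cdot/r')\big]&=0,\\
\tilde{\mathcal F}(\tilde\xi)+e^{40\lambda}e^{-i\tilde\psi}\,\tilde{\mathcal B}_{\tilde V}\big[v_c(r'\,\cdot)\big]&=0 .
\end{split}
\end{equation}

On $\Sigma_{\rho_1}$ we have $|\gamma|,|\tilde\gamma|\le7/2$ and $|e^{-i\psi}|,|e^{-i\tilde\psi}|\le e^{2\lambda}$. Let $\|\xi\|,\|\tilde\xi\|<\lambda^{-2}$ and $|x|\le4$. By (ii) and the Schwarz lemma,
\[
|\tilde v_{\tilde c}(x/r')|\le2e^{35\lambda},\qquad
|v_c(r'x)|\le2e^{14\lambda}(4r')^{\lambda/2}\le2e^{-46\lambda}.
\]
Expand in $y$ as in the proof of Lemma \ref{lin}. It follows that the two coupling terms in \eqref{system} are holomorphic $\mathcal A$-valued functions of size $O(e^{-\lambda})$ on this ball. They lie in $\mathcal A_\R$ for real arguments.

Let $\mathcal G$ denote the left side of \eqref{system}, and give pairs the maximum norm. By Lemma \ref{lin} and Cauchy's estimates, $d^2\mathcal G=O(\lambda^6)$ on the ball of radius $\lambda^{-2}/2$. Hence, on the ball of radius $\lambda^{-8}$,
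\[
\|d\mathcal G-\mathcal L\oplus\tilde{\mathcal L}\|\le C\eps+o(1)\le1/20.
\]
Also $\mathcal G(0)=O(\lambda^{-10})$. So $\mathrm{Id}-(\mathcal L\oplus\tilde{\mathcal L})^{-1}\mathcal G$ is a contraction of the closed real ball of radius $\lambda^{-8}$. Its fixed point solves \eqref{system}.

Put $\varphi=\Re u$ on $\R^2$. This function is even. By \eqref{system} and \eqref{null}, it satisfies the boundary condition on the real curve $\gamma+V\nu$ and vanishes on the real curve $r'(\tilde\gamma+\tilde V\tilde\nu)$. It is not identically zero. Indeed, $u=v_0+O(\lambda^{-7})$ within distance $1/\lambda$ of $\gamma(0)$ by (iii), so (iv) at $s=0$ shows that $\varphi$ or $\partial_\nu\varphi$ is nonzero at $\gamma(0)$.

Finally, $V,\tilde V\to0$ on $\Sigma_\rho$ as $m\to\infty$. Normalize both curves, dilating $\varphi$ with the outer curve and absorbing the dilation factors into $r'$. This proves the proposition. \qed

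\section{Proof of Theorem \ref{thm1}}

To make sign changes stable under perturbation, we need simple eigenvalues. The next lemma is a finite-dimensional variant of Uhlenbeck's transversality argument \cite{U}. In this section, \emph{simple} means simple in the space of even functions.

\begin{lem}\label{split}
Let $\gamma\in\mathcal C_\eps$, and let $\varphi$ be a real even Neumann or Dirichlet eigenfunction of $\Omega_\gamma$ with frequency $\lambda>0$. There are $\gamma_j\to\gamma$ in $\mathcal C_\eps$ and real even eigenfunctions of $\Omega_{\gamma_j}$ that converge to $\varphi$ locally uniformly and whose eigenvalues are simple and converge to $\lambda^2$.
\end{lem}

\begin{proof}
Let $E$ be the real even eigenspace containing $\varphi$. We may assume $\dim E\ge2$. For a real even trigonometric polynomial $V$, define a symmetric operator $M_V$ on $E$ by
\[
\langle M_Vv,w\rangle=-\int V\,\partial_\nu v\,\partial_\nu w\,ds
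\quad\text{or}\quad
\langle M_Vv,w\rangle=\int V(v_sw_s-\lambda^2vw)\,ds,
\]
in the Dirichlet and Neumann cases respectively. We use Rellich's theorem and Hadamard's formula (see \cite{K,He}). They say that the even eigenvalues and eigenfunctions of the domain bounded by $\gamma+tV\nu$ that issue from $E$ form analytic branches in $t$. At $t=0$ these eigenfunctions diagonalize $M_V$, and the derivatives of the eigenvalues are the eigenvalues of $M_V$. It is therefore enough to show that the unit vectors which span an eigenspace of some $M_V$ are dense in the unit sphere of $E$.

Let $\mathcal M$ be the vector space of all $M_V$. We claim that $\mathcal Mv=E$ for every $v\ne0$. Otherwise some $w\ne0$ is orthogonal to $\mathcal Mv$. The densities above are even in $s$, so $\partial_\nu v\,\partial_\nu w\equiv0$ in the Dirichlet case, and $v_sw_s\equiv\lambda^2vw$ in the Neumann case. The traces $\partial_\nu v,\partial_\nu w$, respectively $v,w$, are real analytic. By unique continuation, neither vanishes identically. This excludes the first identity. In the second, $v$ cannot be constant, and $w_s/w=\lambda^2v/v_s$. At a maximum of $v^2$, the right side has either a pole of order greater than one or a simple pole with negative residue. This is impossible for the logarithmic derivative of an analytic function. The claim follows.

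By the claim, $\{(M,v):M\in\mathcal M,\ \|v\|_{L^2}=1,\ Mv\in\R v\}$ is a real analytic vector bundle over the unit sphere. It is connected and has total dimension $\dim\mathcal M$. Its projection to $\mathcal M$ is onto. By Sard's theorem and analyticity, this projection is a local diffeomorphism on a dense set. At a point $(M,v)$ of that set, $v$ is isolated among the unit eigenvectors of $M$, so it spans an eigenspace.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
After increasing $F$, we may assume that it is continuous. Let $X$ be the closure of
\[
X_0=\mathcal C_\eps\times\mathcal C_\eps\times(r_0/4,r_0/2)
\]
in $C^5(\Sigma_1)\times C^5(\Sigma_1)\times\R$. This is a complete metric space. A point $(\gamma,\tilde\gamma,r)\in X$ defines a domain $\Omega=\Omega_\gamma$ and an interior curve $H=r\tilde\gamma$. Both curves have positive curvature. They are real analytic, because $\gamma$ and $\tilde\gamma$ are holomorphic for $|\Im s|<1$.

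Fix a boundary condition and an integer $k\ge1$. Let $X_k\subset X$ be the set where $\Omega$ has a real even eigenfunction with a simple eigenvalue $\lambda^2>k^2$ that takes strictly alternating signs at more than $F(\lambda)+1$ successive points of $H$. Simple eigenvalues and their eigenfunctions depend continuously on the domain, so $X_k$ is open.

We show that $X_k$ is dense. By Proposition \ref{dense}, it suffices to approximate a point of $X_0$ at which an even eigenfunction $\varphi$ of frequency $\lambda>k$ vanishes on $H$. By unique continuation, $\partial_\nu\varphi\ne0$ on some arc of $H$. For a positive integer $L$,
\[
\varphi\big(r(\tilde\gamma(s)+\eta\cos(Ls)\,\tilde\nu(s))\big)=r\eta\cos(Ls)\,\partial_\nu\varphi(r\tilde\gamma(s))+O(\eta^2).
\]
Choose first $L$ large and then $\eta$ small, and normalize the new curve. We obtain an arbitrarily close point of $X_0$ at which $\varphi$ has the required alternation of signs. By Lemma \ref{split}, a further small perturbation of $\gamma$ makes the eigenvalue simple and preserves these signs. So $X_k$ is dense.

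For $i,j\ge1$, let $X_{ij}$ be the set where the $i$th eigenvalue of $\Omega$ differs from the $j$th Dirichlet eigenvalue of the domain enclosed by $H$. This set is open, and varying $r$ shows that it is dense. An eigenfunction of $\Omega$ that vanishes on $H$ restricts to a nonzero Dirichlet eigenfunction inside $H$. So (a) holds on the intersection of the $X_{ij}$.

By Baire's theorem, the intersection of all the $X_k$ and $X_{ij}$, for both boundary conditions, is dense in $X$. Each of its points satisfies (a) and (b). The last assertion of the theorem holds because $\eps$ can be taken arbitrarily small.
\end{proof}

\section{Construction of the waves: proof of Proposition \ref{waves}}\label{wavesproof}

Each $v_n$ will be a superposition of plane waves, evanescent when $n\ge1$, that travel tangentially to $\gamma$. We first analyse the local integrals that give its traces. We then modify the density of the superposition to obtain vanishing at the origin. Finally we check that the modification is negligible on the whole strip.

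\subsection{The local integrals}
The function $\vartheta(s)-s$ is $O(\eps)$ in $C^4(\Sigma_{\rho_2})$, so $\vartheta$ is injective on $\Sigma_{\rho_2}$. For $s\in\Sigma_{\rho_1}$ and small $b\in\C$, define $t=t(s,b)$ by $\vartheta(t)=\vartheta(s)+b$. With $\kappa=\kappa(s)$, put
\begin{equation}\label{AB}
\begin{split}
A&=t-s-(\gamma(t)-\gamma(s))\cdot T(t)=\frac{b^3}{6\kappa}+O(b^4),\\
B&=(\gamma(t)-\gamma(s))\cdot\nu(t)=\frac{b^2}{2\kappa}+O(b^3).
\end{split}
\end{equation}
The expansions hold because $A$ and $B$ are the integrals of $1-\cos(\vartheta(t)-\vartheta(s'))$ and $\sin(\vartheta(t)-\vartheta(s'))$ over $s'$ from $s$ to $t$.

Let $\Lambda=\{\sigma+i|\sigma|/10:\sigma\in\R\}$, oriented by increasing $\sigma$, and let $\Lambda_\delta$ be the part with $|\sigma|\le\delta$. Fix $\delta$ so small that, for $b\in\Lambda_\delta$,
\begin{equation}\label{descent}
|\Im t|\le(\rho_1+\rho_2)/2,\qquad\Re(iA)\le-c|b|^3,\qquad\Re B\ge c|b|^2 .
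\end{equation}
We use the parameters
\[
h=\lambda^{-1/3},\qquad0\le p\le4/h,\qquad D=ph^{-2},\qquad N=(\lambda^2+D^2)^{1/2}.
\]
Let $\omega=\sum_{j=0}^{30}h^j\omega_j$, where $\omega_j(0)=0$, $\omega_0'=-2^{-1/3}a\kappa^{2/3}$, and the other $\omega_j'$ are periodic functions to be chosen. Define
\[
P=iNA-DB+ih^{-1}(\omega(t)-\omega(s)),
\]
\[
I^k(s,p,h)=h^{2k-1}\int_{\Lambda_\delta}(D\cos b-iN\sin b)^ke^P\,db,\qquad k=0,1 .
\]

Substitute $b=hw$. By \eqref{AB}, both $P$ and $h^2(D\cos b-iN\sin b)$ become smooth in $h$ down to $h=0$. For bounded $p$, \eqref{descent} shows that every $h$-derivative of the integrand is $O(e^{-c|w|^3})$. Taylor's formula gives
\begin{equation}\label{expansion}
I^k(s,p,h)=\sum_{j=0}^{30}h^jI^k_j(s,p)+O(h^{31}),
\end{equation}
uniformly for bounded $p$ and $s\in\Sigma_{\rho_1}$, with coefficients smooth in $p$. The leading coefficient is
\[
I_0^k=\int_\Lambda(p-iw)^k\exp\Big\{\frac1\kappa\Big(\frac{iw^3}6-\frac{pw^2}2+i\omega_0'w\Big)\Big\}\,dw .
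\]
Put $z=(2\kappa)^{-1/3}p$ and substitute $w=(2\kappa)^{1/3}(w'-iz)$. We obtain $I^k_0=J^k(\kappa,p)$, where
\begin{equation}\label{airy}
J^k(\kappa,p)=2\pi(-1)^k(2\kappa)^{(1+k)/3}\,e^{2z^3/3-az}\Ai^{(k)}(z^2-a).
\end{equation}

\begin{lem}\label{local}
The $\omega_j'$ can be chosen holomorphic near $\Sigma_{\rho_2}$, with $\omega_j'(-\bar s)=\overline{\omega_j'(s)}$, so that the following hold as $h\to0$.
\begin{itemize}
\item[(a)] On $\Sigma_{\rho_1}$ we have $I^\ell(s,0,h)=O(h^{31})$ and $I^{1-\ell}(s,0,h)=c_*\kappa^{(2-\ell)/3}+O(h)$, where $c_*$ is a nonzero real constant.
\item[(b)] Uniformly for $h^{1/2}\le p\le4/h$, we have $J^\ell(1,p)\ge ch$ and
\[
\big\|I^\ell(\cdot,p,h)/J^\ell(1,p)-1\big\|\le C\eps+o(1).
\]
\end{itemize}
\end{lem}

\begin{proof}
(a) By \eqref{airy}, $I_0^\ell(s,0)=0$. The formula for $I^{1-\ell}$ follows too, since $\Ai$ and $\Ai'$ have no common zero. For $j\ge1$, the function $\omega_j$ enters $I_j^\ell$ only through the term $ih^j\omega_j'w/\kappa$ of $P$. Hence
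\[
I_j^\ell(s,0)=2\pi(-1)^\ell\Ai^{(\ell+1)}(-a)\,\kappa^{-1}(2\kappa)^{(2+\ell)/3}\,\omega_j'+Q_j .
\]
Here $Q_j$ is a polynomial in $\kappa^{\pm1/3}$ and in the derivatives of $\kappa,\omega_0,\dots,\omega_{j-1}$ of positive order. Since $\Ai^{(\ell+1)}(-a)\ne0$, the equations $I_j^\ell(s,0)=0$ determine the $\omega_j'$ successively. If the earlier $\omega_i'$ have the stated symmetry, the substitution $(s,b)\mapsto(-\bar s,-\bar b)$ shows that $Q_j(-\bar s)=\overline{Q_j(s)}$. So $\omega_j'$ has the symmetry as well.

(b) Since $-a$ is the largest zero of $\Ai^{(\ell)}$, we have $J^\ell(1,p)>0$ for $p>0$. Uniformly for $|\kappa-1|\le1/2$, formula \eqref{airy} and the asymptotics of the Airy function give
\begin{equation}\label{ends}
|J^\ell(\kappa,p)|\asymp p^2\quad(p\to0),\qquad
J^\ell(\kappa,p)\sim\sqrt{2\pi\kappa}\,p^{\ell-1/2}\quad(p\to\infty).
\end{equation}
This proves the lower bound. It also shows that the functions $K_p(\kappa)=J^\ell(\kappa,p)/J^\ell(1,p)$, $p>0$, are holomorphic and uniformly bounded on $|\kappa-1|\le1/2$. Since $K_p(1)=1$, their power series and \eqref{wiener} give $\|K_p(\kappa)-1\|\le C\eps$. By \eqref{wiener}, it remains to prove
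\begin{equation}\label{unif}
I^\ell(s,p,h)/J^\ell(1,p)-K_p(\kappa(s))\to0
\end{equation}
uniformly in $s\in\Sigma_{\rho_1}$ and $p$. Arguing along subsequences, we may assume that $p$ stays bounded or tends to infinity.

If $p$ stays bounded, use \eqref{expansion}. We have $I_1^\ell(s,p)=O(p)$, because $I_1^\ell(s,0)=0$. So the difference in \eqref{unif} is $O((hp+h^2)/p^2)=O(h^{1/2})$.

If $p\to\infty$, substitute $b=D^{-1/2}w$. We have $ND^{-3/2}\le5p^{-3/2}$ and $h^{-1}D^{-1/2}=p^{-1/2}$. Therefore $P\to-w^2/2\kappa$ and $(D\cos b-iN\sin b)/D\to1$, uniformly in $s$ for bounded $w$. The last quotient is $O(1+|w|)$, and \eqref{descent} gives $\Re P\le-c|w|^2+C|w|$. By dominated convergence, $I^\ell\sim\sqrt{2\pi\kappa}\,p^{\ell-1/2}$. Now \eqref{unif} follows from \eqref{ends}.
\end{proof}

The mean values of the $\omega_j'$ are real by symmetry. So for every large $m$, the intermediate value theorem gives a real $\lambda=m+O(m^{1/3})$ for which $\lambda+h^{-1}\omega'$ has mean value $m$. We fix this $\lambda$ and put
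\[
\psi(s)=\lambda s+h^{-1}\omega(s).
\]
This function has the properties listed in (i).

\subsection{A density without low Fourier modes}
For $0\le n\le2m$, set
\[
N=\lambda+n,\qquad D=(N^2-\lambda^2)^{1/2},\qquad p=h^2D,\qquad d=D/N\in[0,1].
\]
Then $\lambda\le N\le4\lambda$ and $p\le4/h$. If $n\ge1$, then $p^2\ge2\lambda h^4=2h$. All estimates below are uniform in $n$. The vector
\[
\kk(\alpha)=iN(-\sin\alpha,\cos\alpha)+D(\cos\alpha,\sin\alpha)
\]
satisfies $\kk\cdot\kk=-\lambda^2$. On $\vartheta(\Sigma_{\rho_2})\subset\C/2\pi\Z$, with $t=\vartheta^{-1}(\alpha)$, define
\[
G(\alpha)=e^{i\psi(t)+int-\gamma(t)\cdot\kk(\alpha)},\qquad Y(\alpha)=\Im t,
\]
\[
\Phi(\alpha)=-\Im t-N^{-1}\Re\big(\gamma(t)\cdot\kk(\alpha)\big).
\]
Then $\Phi$ is harmonic and $\log|G|=N\Phi+O(h^{-1})$.

Let $\mathcal Z$ be the union of the interior of $\vartheta(\Sigma_{\rho_2})$ and the half-cylinder $\{\Im\alpha>0\}$. The functions
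\begin{equation}\label{small}
\Phi+\Im\alpha+d\qquad\text{and}\qquad Y-\Im\alpha
\end{equation}
vanish when $\gamma=\gamma_0$, and in general they are $O(\eps)$ in $C^3$. The boundary of $\vartheta(\Sigma_{\rho_2})$ consists of two graphs that are $C^4$-close to horizontal circles. We can therefore extend $\Phi$ and $Y$ to $\mathcal Z$ so that the functions \eqref{small} remain $O(\eps)$ in $C^3$ and vanish for $\Im\alpha\ge2$.

Fix a convex $C^2$ function $\Theta$ that equals $y_+^3$ for $y\le2$ and is affine for $y\ge3$. We claim that
\[
\Psi=\Phi+C_1\eps\,\Theta(Y-\rho_1)
\]
is subharmonic on $\mathcal Z$ if the absolute constant $C_1$ is large enough. This is clear where $\Im\alpha\ge2$. Elsewhere, put $y=(Y-\rho_1)_+$. The function $\Delta\Phi$ vanishes where $y=0$ and has Lipschitz constant $O(\eps)$, so $|\Delta\Phi|\le C\eps y$. On the other hand,
\[
\Delta\big(\Theta(Y-\rho_1)\big)=6y|\nabla Y|^2+3y^2\Delta Y\ge y.
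\]
This proves the claim.

Choose $\chi\in C^\infty(\mathcal Z;[0,1])$ equal to $1$ on $\{Y\le(\rho_1+\rho_2)/2\}$ and to $0$ near $\{Y\ge\rho_2\}$. Let $L=\lceil\lambda/2\rceil$.

\begin{lem}\label{dbar}
There is a holomorphic function $f$ on $\mathcal Z$, containing only Fourier modes $e^{ij\alpha}$ with $j\ge L$, such that $|f-\chi G|\le Ce^{N\Psi-c\lambda}$ on compact subsets of $\mathcal Z$.
\end{lem}

\begin{proof}
We use H\"ormander's theorem \cite[Theorem 4.4.2]{Ho2} in the following form. If $\phi$ is subharmonic on a bounded plane domain, the equation $\bar\partial v=g$ has a solution with $\int|v|^2e^{-2\phi}\le C\int|g|^2e^{-2\phi}$, where $C$ depends only on the domain.

Put $\zeta=e^{i\alpha}$, and work on the bounded domain $e^{i\mathcal Z}\cup\{0\}$ with $\phi=N\Psi+L\Im\alpha$. Near $\zeta=0$, the function $\phi$ is a constant plus a multiple of $\log|\zeta|$. The coefficient is $N(1-O(\eps))-L>0$, so $\phi$ is subharmonic across $0$. Solve $\bar\partial v=\zeta^{-L}G\,\bar\partial\chi$ and put $f=\chi G-\zeta^Lv$. Then $\zeta^{-L}f$ is holomorphic, also at $\zeta=0$. This gives the statement about Fourier modes.

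On the support of $\bar\partial\chi$ we have $\Psi-\Phi\ge c>0$. Hence $\zeta^Lv\,e^{-N\Psi}$ is $O(e^{-c\lambda})$ in $L^2_{\rm loc}(\mathcal Z)$, and $e^{-N\Psi}\bar\partial(\zeta^Lv)$ is $O(e^{-c\lambda})$ pointwise. The function $N\Psi$ varies by $O(1)$ on discs of radius $1/\lambda$. The Cauchy--Pompeiu formula on such discs gives the pointwise bound.
\end{proof}

Define
\begin{equation}\label{un}
u_n(x)=\int_0^{2\pi}e^{x\cdot\kk(\alpha)}f(\alpha)\,d\alpha .
\end{equation}
This is an entire solution of the Helmholtz equation. It vanishes to order at least $L$ at the origin, because $(x\cdot\kk)^j$ is a trigonometric polynomial of degree at most $j$. For real $\alpha$ we have $\Psi\le C\eps$ and $|\kk|\le6\lambda$, so
\begin{equation}\label{growth}
|u_n(x)|\le e^{\lambda+6\lambda|x|}.
\end{equation}

\subsection{Deformation of the contour}

\begin{lem}\label{contour}
Uniformly for $s\in\Sigma_{\rho_1}$ and $y\in\C^2$ with $|y|\le1/\lambda$,
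\begin{equation}\label{trace}
u_n(\gamma(s)+y)=e^{i\psi(s)+ins}\Big(\int_{\Lambda_\delta}e^{P+y\cdot\kk(\vartheta(s)+b)}\,db+O(e^{-c\lambda})\Big).
\end{equation}
\end{lem}

\begin{proof}
Deform the contour in \eqref{un} to $\alpha=\vartheta(s)+b$, $b\in\Lambda_\pi$. This is a closed curve on the cylinder. The function $Y$ increases with $|b|$ along both halves, so the contour stays in a fixed compact subset of $\mathcal Z$. Put
\[
\mathcal E(b)=N^{-1}\Re\big(\gamma(s)\cdot\kk(\alpha)\big)+\Psi(\alpha)+\Im s .
\]
We claim that
\begin{equation}\label{neg}
\mathcal E(b)\le-c\,(|b|^3+d|b|^2),\qquad b\in\Lambda_\pi .
\end{equation}
Let $\mathcal E_1$ be the same expression with $\Phi$ in place of $\Psi$. For the circle, $\mathcal E_1$ equals
\[
\mathcal E_0(b)=\Re\big(i(b-\sin b)-d(1-\cos b)\big).
\]
Write $b=\sigma+i\tau$ with $\tau=|\sigma|/10$. Then
\[
\mathcal E_0=-(1-\cos\sigma)(\sinh\tau+d\cosh\tau)+(\sinh\tau-\tau)+d(\cosh\tau-1).
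\]
Since $1-\cos\sigma\ge2\sigma^2/\pi^2$, the function $\mathcal E_0$ satisfies \eqref{neg} with an absolute constant.

Next, $\nu(s)\cdot\kk(\alpha)=D\cos b-iN\sin b$. Hence
\[
\mathcal E_1-\mathcal E_0=N^{-1}\Re\big((\gamma(s)-\nu(s))\cdot\kk(\alpha)\big)+(\Phi+\Im\alpha+d)+\Im(s-\vartheta(s)),
\]
which is $O(\eps)$ in $C^3$ as a function of $b$. Near $b=0$ we have $\mathcal E_1=\Re(iA-dB)$. By \eqref{AB}, the second-order Taylor polynomial of $\mathcal E_1-\mathcal E_0$ at $0$ is therefore $\frac d2\Re((1-\kappa^{-1})b^2)$. Taylor's formula on the two halves of $\Lambda_\pi$ gives
\[
|\mathcal E_1-\mathcal E_0|\le C\eps(|b|^3+d|b|^2).
\]
Finally, $Y(\vartheta(s))\le\rho_1$, so $\mathcal E-\mathcal E_1=C_1\eps\,\Theta(Y-\rho_1)\le C\eps|b|^3$. This is where the cubic vanishing of $\Theta$ is needed. For small $\eps$ we obtain \eqref{neg}.

On the contour, $y\cdot\kk=O(1)$, and
\[
|e^{\gamma(s)\cdot\kk}|\,e^{N\Psi}=|e^{i\psi(s)+ins}|\,e^{N\mathcal E+O(1/h)}.
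\]
By \eqref{neg} and Lemma \ref{dbar}, we may replace $f$ by $\chi G$ and discard $\Lambda_\pi\setminus\Lambda_\delta$, at the cost of the error in \eqref{trace}. On $\Lambda_\delta$ we have $\chi=1$ and $e^{\gamma(s)\cdot\kk}G=e^{i\psi(s)+ins}e^P$.
\end{proof}

\subsection{End of the proof}
The main term in \eqref{trace} is replaced by its complex conjugate under $(s,y)\mapsto(-\bar s,R\bar y)$. This follows from the substitution $b\mapsto-\bar b$ and the identity $\kk(-\bar\alpha)=R\,\overline{\kk(\alpha)}$. We may therefore replace $u_n(x)$ by $\frac12\big(u_n(x)+\overline{u_n(R\bar x)}\big)$. This preserves \eqref{growth}, \eqref{trace} and the order of vanishing, and it gives the symmetry in (i).

By \eqref{trace} and Cauchy's estimate in $y$,
\[
\partial_\nu^ku_n=h^{1-2k}e^{i\psi+ins}\big(I^k(s,p,h)+O(e^{-c\lambda})\big),\qquad k=0,1.
\]
By \eqref{descent}, $\Re P\le-c|b/h|^3+C|b/h|$ on $\Lambda_\delta$. So \eqref{trace} also gives
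\begin{equation}\label{near}
|u_n(\gamma(s)+y)|\le Ch\,|e^{i\psi+ins}|,\qquad|y|\le1/\lambda .
\end{equation}
Define
\[
v_n=\frac{h^{2\ell-1}}{J^\ell(1,p)}\,u_n\quad(1\le n\le2m),\qquad
v_0=\frac{(-1)^\ell h^{1+\ell}}{c_*}\,u_0 .
\]
The normalizing factors are real, and they are $O(h^{-2})$ by Lemma \ref{local}(b). Thus (i) holds, (ii) follows from \eqref{growth} and the order of vanishing of $u_n$, and (iii) follows from \eqref{near}. Lemma \ref{local}(a) gives (iv), since $h^{32}\le\lambda^{-10}$. Lemma \ref{local}(b) gives (v). This proves Proposition \ref{waves} and completes the proof of Theorem \ref{thm1}. \qed

\end{document}
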